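\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\G{\mathbb G}
\newcommand\W{\mathbb W}
\newcommand\calo{\mathcal O}
\newcommand\cala{\mathcal A}
\newcommand\calc{\mathcal C}
\newcommand\cale{\mathcal E}
\newcommand\calh{\mathcal H}
\newcommand\cali{\mathcal I}
\newcommand\m{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
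\DeclareMathOperator{\length}{length}

\begin{document}

\title{Geproci sets and free plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   A finite set in $\P^3$ is $(a,b)$-geproci if its projection from a general point is a complete intersection of plane curves of degrees $a$ and $b$. In 2011 Polizzi asked which sets have this property.

   We give a necessary and sufficient condition in which no projection appears. A set of $ab$ points spanning $\P^3_\C$ is $(a,b)$-geproci if and only if $ab$ of its plane sections are dual to free line arrangements with exponents $(1,a-1,b-1)$. If the numbers of collinear and coplanar points are right, one free section suffices. Consequently, Terao's conjecture for line arrangements implies that the geproci property depends only on the matroid, and this holds unconditionally for $a+b\le17$. The condition is sufficient in every characteristic. It shows that every set of $a(q+1)$ points of $\P^3(\mathbb F_q)$ meeting each plane in $a$ or $a+q$ points is geproci.
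\end{abstract}

\section{Introduction}
   The study of finite sets in $\P^3$ whose general projection is a complete intersection began with a question of Polizzi and with Panov's remark that grids on a quadric have this property. The first other examples, the root systems $D_4$ and $F_4$, appear in the appendix to the article \cite{CM} by Chiantini and Migliore. Pokora, Szemberg and Szpond \cite{PSS} called such sets \emph{geproci}, showed that Klein's $60$ points form one, and introduced half grids. Further examples are the $H_4$ configuration \cite{WZ}, the Penrose configuration, a set of $120$ points, and infinite families of half grids \cite{Book}. For sets distributed equally over skew lines there is a criterion in terms of transversals \cite{Skew}. The sets outside this class have been treated one at a time. The recent survey \cite{Fav} asks why such different geometries lead to the same phenomenon.

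   Our main result, Theorem \ref{thm: main}, characterizes all nondegenerate complex geproci sets in $\P^3$ by their plane sections. A set of $ab$ points spanning $\P^3$ is $(a,b)$-geproci exactly when there are $ab$ planes, each meeting it in the dual of a free line arrangement with exponents $(1,a-1,b-1)$. Moreover, this condition splits into a count of collinear and coplanar points and the freeness of a \emph{single} arrangement. So the logarithmic bundles which, by the work of Cook II, Harbourne, Migliore and Nagel \cite{CHMN}, govern unexpected curves govern geproci sets as well.

   Sections \ref{sec: klein} and \ref{sec: free} contain the required facts on line geometry and on arrangements. In Section \ref{sec: criterion} we construct the two curves. The points and the planes define a union of $2ab$ planes in the Klein quadric. Freeness spreads from one of these planes to all others and forces their union to be a complete intersection. In Section \ref{sec: necessity} we prove that the condition is necessary, by following the Cayley--Bacharach relation as the centre of projection moves.

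   Section \ref{sec: more} is devoted to consequences. It is asked in \cite{Book} whether a set which is not geproci can have the same linear dependencies as a geproci set. By Corollary \ref{cor: matroid}, such a pair would give a counterexample to Terao's freeness conjecture, and there is none for $a+b\le17$. The geproci property of the Klein, $H_4$ and Penrose configurations is reduced to counting lines in a plane. Theorem \ref{thm: tight} shows that a whole class of two-intersection sets over finite fields is geproci, which extends results of Kettinger \cite{Ket}. Finally, we determine the degrees of the unexpected cones of every nondegenerate geproci set.

   The main theorem is a criterion and does not list the geproci sets. We also do not know whether the one freeness assumption can be dropped, see Problem \ref{prob}.

   The ground field $K$ is algebraically closed, of any characteristic, except in Section \ref{sec: necessity} and where $\C$ is mentioned. We fix integers $a,b\ge2$ and put
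   $$N=ab,\qquad n=a+b-1,\qquad e=a+b-3 .$$
   All notions are symmetric in $a$ and $b$, and in Sections \ref{sec: criterion} and \ref{sec: necessity} we assume $a\le b$.

\section{Planes in the Klein quadric -- a classical outline}\label{sec: klein}
   Let $V=K^4$ and let $\G\subset\P^5$ be the quadric parametrizing lines in $\P^3$. We use the same letter for a linear subspace of $\P^3$ and for the corresponding subspace of $V$, and also for a plane and its equation. The lines through a point $z$ form a plane $\alpha_z\subset\G$. The lines in a plane $h$ form a plane $\beta_h\subset\G$, the dual of $h$. Two planes of the same family meet in a point. The intersection $\alpha_z\cap\beta_h$ is a line if $z\in h$, and is empty otherwise. The projection from $P$ sends $z$ to the point $\alpha_z\cap\alpha_P$ of the plane $\alpha_P$.

   If $V=\ell\oplus\ell'$, then the graphs of the maps $\varphi\in\Hom(\ell,\ell')$ form an affine chart of $\G$ centred at $\ell$. For $z\in\ell\subset h$ we have in this chart
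   \begin{equation}\label{eq: chart}
      \alpha_z=\{\varphi(z)=0\},\qquad \beta_h=\{h\circ\varphi=0\}.
   \end{equation}
   The determinant is a quadratic form on $T_\G$ with values in $\calo(2)$. Its bilinear form is nondegenerate in every characteristic, and the tangent spaces of a plane $\Pi\subset\G$ are maximal isotropic. This identifies the conormal bundle of $\Pi$ with $T_\Pi(-2)$.

\begin{lemma}[Formal sections along a plane]\label{lem: formal}
   For every plane $\Pi\subset\G$ the map
   $H^0(\G,\calo(a))\to\varprojlim_j H^0\bigl((\calo_\G/\cali_\Pi^j)(a)\bigr)$ is bijective.
\end{lemma}
\begin{proof}
   By duality we may take $\Pi=\beta_h$. Projection from a point $O\notin h$ makes $\G\setminus\alpha_O$ the total space of a vector bundle $E$ over $\Pi$, with zero section $\Pi$, and $\calo(1)$ is pulled back from $\Pi$. Since $\alpha_O$ has codimension $2$, we get $H^0(\G,\calo(a))=\bigoplus_jH^0(\Pi,\Sym^jE^\vee(a))$. The inverse limit is the product of the same spaces. The sum has finite dimension, so it equals the product.
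\end{proof}

\section{Free arrangements and balanced sets}\label{sec: free}
   For an arrangement $\cala$ of lines in $\P^2$ let $T(-\log\cala)$ be the sheaf of vector fields tangent to all its lines. It is reflexive, hence locally free. We put
   $$\cale_\cala=T(-\log\cala)(-2),\qquad w(\cala)=\sum_p(k_p-1),$$
   where $p$ runs over the intersection points and $k_p$ is the number of lines through $p$. The arrangement is \emph{free with exponents} $(1,a-1,b-1)$ if $\cale_\cala\cong\calo(-a)\oplus\calo(-b)$, see \cite{OT,Yos}.

   If a line $L\in\cala$ carries $r$ intersection points, then restriction of vector fields to $L$ gives an exact sequence
   \begin{equation}\label{eq: deletion}
      0\to\cale_{\cala\setminus\{L\}}(-1)\to\cale_\cala\to\calo_L(-r)\to0 .
   \end{equation}
   Surjectivity at an intersection point is seen from the Euler field centred there. Induction on the number of lines yields
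   \begin{equation}\label{eq: chern}
      c_1(\cale_\cala)=-|\cala|-1,\qquad c_2(\cale_\cala)=w(\cala)+1 .
   \end{equation}
   The next two lemmas are due to Yoshinaga \cite{Yos} and Abe \cite{Abe}, respectively. We recall the short proofs, which are valid over any field.

\begin{lemma}[Splitting on one line]\label{lem: splitting}
   Let $\cale$ be a rank $2$ bundle on $\P^2$ with $\cale|_L\cong\calo_L(-d_1)\oplus\calo_L(-d_2)$ for some line $L$. Then $c_2(\cale)\ge d_1d_2$, with equality if and only if $\cale\cong\calo(-d_1)\oplus\calo(-d_2)$.
\end{lemma}
\begin{proof}
   Let $\delta_i$ be the dimension of the cokernel of $H^0(\cale(i))\to H^0(\cale(i)|_L)$. Summing over $i\le j$, we see that $h^0(\cale(j))$ is smaller by $\sum_{i\le j}\delta_i$ than the same number for the split bundle. For $j\gg0$ the Riemann--Roch theorem gives $\sum_i\delta_i=c_2(\cale)-d_1d_2$. If all $\delta_i$ vanish, the splitting on $L$ lifts to a map $\calo(-d_1)\oplus\calo(-d_2)\to\cale$ whose determinant is a nonzero constant.
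\end{proof}

\begin{lemma}[A line with $a$ or $b$ points]\label{lem: pencil}
   If $|\cala|=n$, $w(\cala)=N-1$ and some $L\in\cala$ carries exactly $a$ or exactly $b$ intersection points, then $\cala$ is free with exponents $(1,a-1,b-1)$.
\end{lemma}
\begin{proof}
   By \eqref{eq: deletion} and \eqref{eq: chern}, the bundle $\cale_\cala|_L$ is an extension of line bundles of degrees $-a$ and $-b$. Its splitting type therefore satisfies $d_1+d_2=a+b$ and $d_1d_2\ge ab=c_2(\cale_\cala)$. Lemma \ref{lem: splitting} applies.
\end{proof}

   A finite set $Y$ in a plane $h$ defines the dual arrangement $\{\alpha_z\cap\beta_h: z\in Y\}$ in $\beta_h$. We denote its invariants by $\cale_Y$ and $w(Y)$, and call $Y$ an \emph{$(a,b)$-free set} if $\cale_Y\cong\calo(-a)\oplus\calo(-b)$. A \emph{secant} of a set is a line containing at least two of its points. Thus $w(Y)=\sum_\ell(|Y\cap\ell|-1)$, where $\ell$ runs over the secants. By \eqref{eq: chern}, an $(a,b)$-free set has $|Y|=n$ and $w(Y)=N-1$. Keeping only these two numbers leads to the following notion.

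\begin{definition}[Balanced set]
   A set $Z\subset\P^3$ of $ab$ points is \emph{$(a,b)$-balanced} if there is a family $\calh$ of $ab$ distinct planes such that
   $$|Z\cap h|=a+b-1\quad\text{ and }\quad w(Z\cap h)=ab-1\qquad\text{for all }h\in\calh .$$
\end{definition}
   The set $Z\cap h$ spans $h$, since $n$ collinear points have $w=n-1<N-1$. Hence a balanced set spans $\P^3$, and being balanced depends only on the matroid of $Z$. For a line $\ell$ we write
   $$k_\ell=|Z\cap\ell|,\qquad \kappa_\ell=|\{h\in\calh:\ell\subset h\}| .$$

\begin{lemma}[Point-line-plane incidences]\label{lem: incidences}
   Let $Z$ be $(a,b)$-balanced. If $k_\ell\ge2$ or $\kappa_\ell\ge2$, then $k_\ell=\kappa_\ell$. Every point of $Z$ lies on exactly $n$ planes of $\calh$, and the incidence graph of $Z$ and $\calh$ is connected.
\end{lemma}
\begin{proof}
   With all sums taken over the secants of $Z$, we have
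   $$\sum k_\ell(k_\ell-1)=N(N-1),\quad \sum\kappa_\ell(k_\ell-1)=N(N-1),\quad \sum\kappa_\ell(\kappa_\ell-1)\le N(N-1).$$
   Hence $\sum(\kappa_\ell-k_\ell)(\kappa_\ell-k_\ell+1)\le0$. No term is negative. So $\kappa_\ell\in\{k_\ell-1,k_\ell\}$ and the third relation is an equality, which means that any two planes of $\calh$ meet in a secant. The first two relations now give $\kappa_\ell=k_\ell$.

   In particular, any two points of $Z$ lie in a common plane of $\calh$, so the graph is connected. For $z\in Z\cap h$, the number of other planes through $z$ is $\sum_{z\in\ell\subset h}(\kappa_\ell-1)=\sum_{z\in\ell\subset h}(k_\ell-1)=n-1$.
\end{proof}

\section{A criterion for the geproci property}\label{sec: criterion}
\begin{definition}[Geproci set]
   A finite set $Z\subset\P^3$ is \emph{$(a,b)$-geproci} if its projection from a general point is the transversal intersection of plane curves of degrees $a$ and $b$. It is \emph{nondegenerate} if it spans $\P^3$.
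\end{definition}
\begin{question}[Polizzi, see {\cite[Question 1.1]{Fav}}]
   Which nondegenerate finite sets are geproci?
\end{question}
   Our answer in $\P^3$ is as follows.

\begin{theorem}[Characterization of geproci sets]\label{thm: main}
   For a set $Z\subset\P^3_\C$ of $ab$ points the following conditions are equivalent.
   \begin{itemize}
      \item[\rm(i)] $Z$ is nondegenerate and $(a,b)$-geproci.
      \item[\rm(ii)] There are $ab$ planes $h$ such that $Z\cap h$ is $(a,b)$-free.
      \item[\rm(iii)] $Z$ is $(a,b)$-balanced, and $Z\cap h$ is $(a,b)$-free for one plane $h\in\calh$.
      \item[\rm(iv)] $Z$ is $(a,b)$-balanced, and the reduced surface
      $$S=\bigcup_{z\in Z}\alpha_z\ \cup\ \bigcup_{h\in\calh}\beta_h$$
      is a complete intersection in $\G$ of hypersurfaces cut out by forms of degrees $a$ and $b$.
   \end{itemize}
   The implications {\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}$\Rightarrow${\rm(i)} hold in every characteristic.
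\end{theorem}
   The implication (ii)$\Rightarrow$(iii) follows from \eqref{eq: chern}. If (iv) holds, then a general plane $\alpha_P$ misses all $\beta_h$ and meets $S$ exactly in the $ab$ points of the projection of $Z$. These points are cut out by curves of degrees $a$ and $b$, and B\'ezout's theorem gives (i). In this section we prove (iii)$\Rightarrow$(iv). The implication (i)$\Rightarrow$(ii) is the subject of Section \ref{sec: necessity}.

   Let $Z$ be balanced and let $\cali$ be the ideal sheaf of $S$ in $\G$. We call the lines $\alpha_z\cap\beta_h$, where $z\in Z\cap h$ and $h\in\calh$, the \emph{double lines} of $S$. Those lying in a component $\Pi$ of $S$ form an arrangement $\cala_\Pi$.

\begin{proposition}[The conormal bundle of $S$]\label{prop: conormal}
   The surface $S$ is locally a complete intersection. For each component $\Pi$, the bundle $\calc=\cali/\cali^2$ satisfies $\calc|_\Pi\cong\cale_{\cala_\Pi}$. If {\rm(iii)} holds, then $\calc|_\Pi\cong\calo(-a)\oplus\calo(-b)$ for all $\Pi$.
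\end{proposition}
\begin{proof}
   Let $\ell$ be a singular point of $S$. By Lemma \ref{lem: incidences}, the components through $\ell$ are $\alpha_{z_1},\dots,\alpha_{z_k}$ and $\beta_{h_1},\dots,\beta_{h_k}$, with the same $k\ge1$. In the chart \eqref{eq: chart} consider the equations
   $$\det\varphi=0,\qquad \prod_{i=1}^kh_i(\varphi(z_i))=0 .$$
   For a fixed $i$ we can choose bases in which $h_i(\varphi(z_i))=\varphi_{11}$. Then $(\det\varphi,\varphi_{11})=(\varphi_{11},\varphi_{12}\varphi_{21})$ is the ideal of $\alpha_{z_i}\cup\beta_{h_i}$. So the two equations define a generically reduced, hence reduced, complete intersection. It coincides with $S$ near $\ell$.

   The natural map from $\calc|_\Pi$ to the conormal bundle $T_\Pi(-2)$ of $\Pi$ is an isomorphism at the smooth points of $S$. At a point with $k=1$ we may assume $\Pi=\{\varphi_{11}=\varphi_{21}=0\}$. The image is generated by $d\varphi_{11}$ and $\varphi_{12}\,d\varphi_{21}$. Under the form $\det$ these correspond, up to sign, to $\partial/\partial\varphi_{22}$ and $\varphi_{12}\,\partial/\partial\varphi_{12}$, which generate the fields tangent to the double line $\varphi_{12}=0$. Thus the bundles $\calc|_\Pi$ and $\cale_{\cala_\Pi}$ are isomorphic off a finite set, hence isomorphic.

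   We have $w(\cala_\Pi)=N-1$ for every $\Pi$. For $\Pi=\beta_h$ this is the definition of a balanced set. For $\Pi=\alpha_z$, Lemma \ref{lem: incidences} gives $w=\sum_{\ell\ni z}(k_\ell-1)=N-1$. So $c_2(\calc|_\Pi)=ab$. Suppose that $\calc|_\Pi\cong\calo(-a)\oplus\calo(-b)$ and that $\Pi'$ meets $\Pi$ in a double line. Then $\calc|_{\Pi'}$ has splitting type $(-a,-b)$ on this line, and so it splits by Lemma \ref{lem: splitting}. The last claim follows because the incidence graph is connected.
\end{proof}

\begin{lemma}[Vanishing]\label{lem: vanishing}
   Let $\mathcal V$ be a vector bundle on $S$ whose restriction to every component is a direct sum of line bundles of negative degree. Then $H^1(S,\mathcal V)=0$.
\end{lemma}
\begin{proof}
   Let $\mathcal Q=\bigl(\bigoplus_\Pi\calo_\Pi\bigr)/\calo_S$. Since $S$ is Cohen--Macaulay, $\mathcal Q$ has no nonzero subsheaf with finite support. Taking differences of restrictions to the double lines $L$ gives a map $\mathcal Q\to\bigoplus_L\calo_L$. It is an isomorphism off a finite set, so it is injective. In other words, the sequence
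   \begin{equation}\label{eq: gluing}
      0\to\calo_S\to\bigoplus_\Pi\calo_\Pi\to\bigoplus_L\calo_L
   \end{equation}
   is exact. Now $H^0(\mathcal V\otimes\mathcal Q)\subset\bigoplus_LH^0(\mathcal V|_L)=0$, and $H^1(\mathcal V|_\Pi)=0$ for all $\Pi$. The claim follows.
\end{proof}

   We shall lift a summand of $\calc$ to a formal neighbourhood of $S$, an idea familiar from Faltings' criterion for complete intersections \cite{Fal}. The difficulty is that $\calc$ splits only plane by plane, and the splittings may have monodromy. We carry the monodromy along, and Lemma \ref{lem: formal} will show that it is trivial.

\begin{proof}[Proof of Theorem \ref{thm: main}, {\rm(iii)}$\Rightarrow${\rm(iv)}]
   \emph{A local system.} Put $W_\Pi=H^0(\Pi,\calc(a)|_\Pi)$. By Proposition \ref{prop: conormal}, this space has dimension $1$ if $a<b$ and dimension $2$ if $a=b$. It injects into the fibre of $\calc(a)$ at every $x\in\Pi$, and it restricts isomorphically onto $H^0(L,\calc(a)|_L)$ for every line $L\subset\Pi$. The components through $x$ are linked by double lines through $x$. So they all give the same subspace $W_x$ of the fibre.

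   Let $\W\subset\calc(a)$ be the sheaf of $K$-vector spaces formed by those local sections whose restriction to each $\Pi$ comes from $W_\Pi$. A vector $v\in W_x$ determines an element of $W_\Pi$ for each $\Pi\ni x$, and these elements agree on the double lines. By \eqref{eq: gluing}, they glue to a section of $\W$ on the complement of the components missing $x$. On this open set $\W$ is the constant sheaf $W_x$. Thus $\W$ is locally constant in the Zariski topology, and its restriction to $\Pi$ is the constant sheaf $W_\Pi$.

   \emph{Lifting.} The inclusion of $\W$ in $\calc(a)$ is a global section $s_2$ of $\W^\vee\otimes_K(\cali/\cali^2)(a)$. For $j\ge2$ there is an exact sequence of sheaves on $S$
   $$0\to\W^\vee\otimes_K(\Sym^j\calc)(a)\to\W^\vee\otimes_K(\cali/\cali^{j+1})(a)\to\W^\vee\otimes_K(\cali/\cali^{j})(a)\to0 .$$
   On each component the first term is a sum of line bundles of degree at most $a-ja<0$. By Lemma \ref{lem: vanishing}, the section $s_2$ lifts to a compatible sequence of sections $s_j$ of $\W^\vee\otimes_K(\cali/\cali^{j})(a)$.

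   \emph{The first equation.} Restrict $s_j$ to $\Pi$ and reduce it modulo $\cali_\Pi^j$. By Lemma \ref{lem: formal}, in the limit we obtain a linear map
   $$F_\Pi:W_\Pi\to H^0(\G,\calo(a)).$$
   For $x\in\Pi$ and $v\in W_x\cong W_\Pi$, the Taylor series of $F_\Pi(v)$ at $x$ is the limit of the germs $s_j(v)$. This limit does not depend on the component $\Pi$ through $x$, and a section of $\calo_\G(a)$ is determined by its Taylor series at one point. Since $S$ is connected, all maps $F_\Pi$ have the same image.

   The limit of the $s_j(v)$ lies in the completion of $\cali(a)_x$, and its class in the fibre of $\calc(a)$ is $v$. So the common image is not zero, and any nonzero $F$ in it vanishes on $S$ and is one of two generators of $\cali$ at every point of $S$.

   \emph{The second equation.} Consequently $S$ is a Cartier divisor on $X=\{F=0\}\subset\G$, which is a three-dimensional complete intersection in $\P^5$. By the Grothendieck--Lefschetz theorem \cite[Exp.~XII, Cor.~3.7]{SGA2}, the Picard group of a projective complete intersection of dimension at least $3$ is generated by $\calo(1)$, whatever its singularities. Hence $S$ is the zero scheme of a section of some $\calo_X(c)$, and this section is the restriction of a form of degree $c$. Finally $2ac=\deg S=2ab$, so $c=b$.
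\end{proof}

\section{Plane sections of a geproci set}\label{sec: necessity}
   In this section $K=\C$ and $Z$ is a nondegenerate $(a,b)$-geproci set. We fix a vector representing each $z\in Z$. By B\'ezout's theorem, a line contains at most $b<n$ points of $Z$.

   A \emph{cone} with vertex $P$ is a form on $V/P$. A \emph{relation of degree $j$ at $P$} is a vector $(c_z)_{z\in Z}$ with $\sum_zc_z\Phi(z)=0$ for all cones $\Phi$ of degree $j$ with vertex $P$. It suffices to test $\Phi=\xi^j$, where $\xi\in V^\vee$ and $\xi(P)=0$.

   Let $F_P$ and $G_P$ be cones of degrees $a$ and $b$ which cut out the projection from a general point $P$. We choose them with coefficients that are homogeneous rational functions of $P$, and define the Jacobians $J_z(P)$ by
   $$d_zF_P\wedge d_zG_P=J_z(P)\det(P,z,\,\cdot\,,\,\cdot\,).$$
   The Euler--Jacobi formula \cite[Chapter 5]{GH} and the Cayley--Bacharach theorem \cite{EGH} give the following description for general $P$:
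   \begin{equation}\label{eq: CB}
      \text{the relations of degree $j$ are the vectors $\bigl(\Phi(z)/J_z\bigr)$, with $\Phi$ a cone of degree $e-j$.}
   \end{equation}
   In particular, the relation of degree $e$ is unique up to a factor and has no zero entry. We write $\partial_z$ for the derivative with respect to $P$ in the direction $z$.

\begin{lemma}[The normalized relation]\label{lem: normalized}
   The relation of degree $e$ can be given by nonzero rational functions $c_z(P)$, homogeneous of degree $-n$, such that $\partial_zc_z=0$ and $c_z$ has poles only along planes through $z$.
\end{lemma}
\begin{proof}
   Write the relation as a vector of forms $p_z(P)$ of some degree $\gamma$ without a common factor. Choose a linear form $u\ne0$ and put $q_z=p_z/u(P)^{\gamma+n}$. Then
   $$\sum_zq_z(P)\,\xi(z)^e=\xi(P)\,\Theta(P,\xi),$$
   where $\Theta\in\C[P,u(P)^{-1},\xi]$ has total degree $-n+e-2=-4$. The operator $D=\sum_i\partial^2/\partial P_i\partial\xi_i$ satisfies
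   $$D\bigl(\xi(P)\Theta\bigr)=(4+\deg\Theta)\,\Theta+\xi(P)\,D\Theta=\xi(P)\,D\Theta .$$
   Applying $D$ to the left-hand side, we conclude that $(\partial_zq_z)$ is a relation of degree $e-1$. By \eqref{eq: CB}, the quotients $\partial_zq_z/q_z$ are the values at the points $z$ of one linear form vanishing at $P$. Hence there is a rational $1$-form $\omega$ on $V$, with coefficients homogeneous of degree $-1$, such that
   $$\partial_zp_z/p_z=\omega_P(z)\quad\text{for all }z\in Z,\qquad \omega_P(P)=\gamma+n .$$

   Since $Z$ spans $V$, the poles of $\omega$ are simple. Let $\{f=0\}$ be an irreducible polar surface, let $Q$ be its general point, and put $\eta=(f\omega)_Q\ne0$ and $\nu_z=\ord_fp_z$. Then $\eta(Q)=0$ and $\eta(z)=\nu_z\,d_Qf(z)$ for all $z$. The nonzero relation $(p_z(Q))$ is supported on $Z_0=\{z:\nu_z=0\}$, and $Z_0$ lies in the plane $\eta=0$ through $Q$. As $Q$ lies on no secant, $Z_0$ projects from $Q$ to distinct collinear points. Therefore $|Z_0|\ge e+2=n$, and $Z_0$ spans a plane $h$.

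   This plane does not depend on $Q$ and contains $Q$, so we may take $f=h$. The form $\eta$ vanishes on $h$. Evaluating it at a point $z\in Z\setminus h$ gives $\eta=\nu_h\,dh$ with an integer $\nu_h$. Thus $\omega-\sum_h\nu_h\,dh/h$ has no poles and has coefficients of negative degree, so it is zero. In particular, $\sum_h\nu_h=\gamma+n$.

   The functions $c_z=p_z/\prod_hh^{\nu_h}$ have degree $-n$ and satisfy $\partial_zc_z=0$. Their poles are planes, and a polar plane of $c_z$ is invariant under translation by $z$.
\end{proof}

   Let $h$ be a plane along which the largest pole order of the $c_z$ is $m\ge1$, and let $Y\subset Z\cap h$ be the set where this order is attained. For $z\in Y$ put $r_z=(h^mc_z)|_h$. This function has degree $m-n$ and is invariant under translation by $z$. So it is a product of integer powers of linear forms vanishing at $z$. Moreover,
   \begin{equation}\label{eq: residue}
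      \sum_{z\in Y}r_z(Q)\,\xi(z)^e=0\qquad\text{for }Q\in h\text{ and }\xi(Q)=0 .
   \end{equation}
   The Hermitian estimate in the next proof adapts the scaling method of Forster \cite{For} and of Dvir, Garg, Oliveira and Solymosi \cite{DGOS}.

\begin{lemma}[High poles need many points]\label{lem: poles}\leavevmode
   \begin{itemize}
      \item[\rm(a)] If some $r_z$ has a pole of order $p\ge1$ along a line $\ell$, then $|Y\cap\ell|\ge m+p$.
      \item[\rm(b)] We have $|Y|\ge n(m+1)/2$ and $m\le b-1$.
   \end{itemize}
\end{lemma}
\begin{proof}
   (a) We may assume that $p$ is the largest pole order along $\ell$. It is attained only by points $z\in\ell$. The leading coefficient of $r_z$ along $\ell$ has the form $\gamma_z[z,Q]^{m-n+p}$, where $[\ ,\ ]$ is a determinant on the two-dimensional space $\ell$. Taking $\xi|_\ell=[\,\cdot\,,Q]$ in the leading term of \eqref{eq: residue}, we get $\sum_z\gamma_z[z,Q]^{m+p-2}=0$. A linear dependence between such powers involves at least $m+p$ points.

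   (b) First we show that $m\le e$. For a form $\Psi$ of degree $e$ on $h$, the form $x\mapsto\Psi\bigl(x-h(x)P/h(P)\bigr)$ is a cone with vertex $P$. When the relation is applied to it, the terms with $z\notin h$ have poles of order at most $e$ along $h$. If $m>e$, we obtain $\sum_{z\in Y}r_z(Q)\Psi(z)=0$ for all $\Psi$. For a fixed general $Q$ this is a relation of degree $e$ at every centre, supported on $Y\ne Z$. This contradicts \eqref{eq: CB}.

   Call a line \emph{long} if it contains more than $m$ points of $Y$. The pole orders of $r_z$ add up to at least $n-m>0$, so (a) gives
   \begin{equation}\label{eq: long}
      \sum_{\ell\ni z,\ \ell\text{ long}}\bigl(|Y\cap\ell|-m\bigr)\ge n-m\qquad\text{for every }z\in Y .
   \end{equation}
   No line contains $n$ points, so each $z\in Y$ lies on at least two long lines. Hence there are more than $m$ long lines. A curve of degree $m-1$ through $Y$ would contain them all. It follows that the vectors $v_z=z^{m-1}$, for $z\in Y$, span the space $E=\Sym^{m-1}h$, which has dimension $\binom{m+1}2$.

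   For a proper subspace $U\subset E$ put $Y_U=\{z\in Y:v_z\notin U\}$. Among the subspaces minimizing $\sigma=|Y_U|/\dim(E/U)$ choose a maximal one. Then $\sigma\le|Y|/\dim E$, and every proper nonzero subspace $U'\subset E/U$ contains $v_z$ for fewer than $\sigma\dim U'$ points $z\in Y_U$. This is the stability condition for points in the projective space of $E/U$. By the Kempf--Ness theorem \cite{KN}, there is a Hermitian metric on $E/U$ in which the unit vectors $u_z$ proportional to $v_z$ satisfy $\sum_{z\in Y_U}u_zu_z^*=\sigma\cdot\mathrm{Id}$. Therefore
   $$\sum_{z,z'\in Y_U}|\langle u_z,u_{z'}\rangle|^2=\sigma|Y_U| .$$
   Let $\ell$ be a long line meeting $Y_U$, and let $k=|Y\cap\ell|$. The vectors $v_z$ with $z\in Y\cap\ell$ span a space of dimension $m$, and any $m$ of them form a basis. So the number $j$ of those lying in $U$ is less than $m$, and the other $k-j$ span a subspace of $E/U$ of dimension at most $m-j$. The Cauchy--Schwarz inequality for the eigenvalues of the Gram matrix gives
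   $$\sum_{\substack{z,z'\in Y_U\cap\ell\\ z\ne z'}}|\langle u_z,u_{z'}\rangle|^2\ \ge\ \frac{(k-j)^2}{m-j}-(k-j)\ \ge\ (k-j)\,\frac{k-m}{m}.$$
   Summing over the long lines and using \eqref{eq: long}, we get $\sigma\ge1+(n-m)/m=n/m$. Thus $|Y|\ge\sigma\dim E\ge n(m+1)/2$. Finally, $m+1\le2ab/n<b+1$.
\end{proof}

   It remains to compare the poles with a global degree. We rescale $F$ so that its coefficients are coprime forms in $P$, of degree $d$ say. Then $d\ge a$. Indeed, $F$ is killed by $\sum P_i\,\partial/\partial x_i$, so it is a highest weight vector of weight $d-a$ for the action of $\mathfrak{sl}_2$ on polynomials in $(P,x)$. We rescale $G$ so that $J_z=1/c_z$ for all $z$. Then $G$ has degree $a+b-d$ in $P$.

   For $\xi(P)=0$, the rule $\det(P,x,x',v)=[x,x']\,\xi(v)$ defines a determinant on $\ker\xi/P$, of degree $1$ in $P$ and $-1$ in $\xi$. The resultant of $F_P$ and $G_P$ on this space has degree $-N$ in the determinant. It vanishes when $\xi(z)=0$ for some $z\in Z$. So it equals $\rho(P)\prod_{z}\xi(z)$, where $\rho$ is a rational function with
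   \begin{equation}\label{eq: degree}
      \deg\rho=bd+a(a+b-d)-N=N+(b-a)(d-a)\ge N .
   \end{equation}

   Let $\Sigma\subset\P^3$ be an irreducible surface. We compute orders along $\Sigma$ on a general line through a general point $Q\in\Sigma$. Choose coordinates in which this line is $P(t)=(0,0,1,-t)$, with $Q=P(0)$, and in which $\Sigma=\{x_3=0\}$ if $\Sigma$ is a plane. We take $x_0,x_1$ general among the linear forms vanishing on the line. The projection from $P(t)$ is
   $$x\mapsto(x_0:x_1:y),\qquad y=x_3+tx_2 .$$
   Over a small disc $\Delta$ the points of $Z$ give disjoint sections of $\P^2\times\Delta$. The form $F$ is holomorphic in $t$, and its coefficient of $y^a$ is a unit. The form $G$ is meromorphic in $t$. Over $\Delta$ we replace $G$ by its remainder modulo $F$ with respect to $y$, which changes neither $J_z$ nor $\rho$.

\begin{proposition}[The local inequality]\label{prop: local}
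   We have $\sum_{z}\ord_\Sigma J_z\ge n\ord_\Sigma\rho$. If equality holds, then one of the following occurs.
   \begin{itemize}
      \item[\rm(a)] The function $\rho$ and all $J_z$ have order $0$ along $\Sigma$.
      \item[\rm(b)] $\Sigma$ is a plane and $\ord_\Sigma\rho=1$. Exactly $n$ of the $J_z$ have order $1$, the others have order $0$, and $G$ is holomorphic at $t=0$.
   \end{itemize}
\end{proposition}
\begin{proof}
   Put $f(y)=F(1,0,y)$ and $g(y)=G(1,0,y)$. Let $\zeta$ run over the $a$ roots of $f$ in the field of Puiseux series. Then
   $$\ord_\Sigma\rho=\sum_\zeta\ord g(\zeta)=\mu^+-\mu^-,$$
   where $\mu^+$ is the sum of the positive terms and $-\mu^-$ is the sum of the negative ones. We split $\sum_z\ord J_z=\lambda^+-\lambda^-$ in the same way and estimate the two parts separately.

   \emph{The positive part.} Let $m\ge0$ be the largest pole order of the $c_z$ along $\Sigma$. If $m>0$, then $\Sigma$ is a plane and we let $Y$ be as above. Put $R=\C[[t]]$, $B=R[y]/(f)$ and $\m=(t,y)$. For $\phi\in B$ let
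   $$\tau(\phi)=\sum_\zeta\frac{\phi(\zeta)}{f'(\zeta)g(\zeta)} .$$
   The Euler--Jacobi formula for the curves $F$ and $x_1G$ gives
   $$\tau(y^p)=\pm\sum_{z\in Z}c_z\,\frac{(z_3+tz_2)^p\,z_0^{\,e+1-p}}{z_1}\qquad\text{for }0\le p\le e+1 .$$
   Only those $c_z$ with $z_3=0$ can have a pole. Hence $t^{m-p}\tau(y^p)\in R$ for $p\le m$, and $\tau(y^p)\in R$ for $m\le p\le e+1$. Since $m\le b-1$, the second range contains $a$ consecutive integers. The equation $f=0$ then gives $\tau(y^p)\in R$ for all $p\ge m$. Thus $\tau(\m^mB)\subset R$.

   By Euler's lemma, the pairing $\sum_\zeta\phi(\zeta)\psi(\zeta)/f'(\zeta)$ is perfect on $B$. Therefore $\m^mg^{-1}\subset B$, and the module $M=(B+g^{-1}B)/B$ is a quotient of $R[y]/\m^m$. So $\length M\le\binom{m+1}2$. The inequality is strict for $m\ge2$. Indeed, $M$ embeds in the complete intersection $B/t^mB$, so its socle has dimension at most $1$, whereas that of $R[y]/\m^m$ has dimension $m$.

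   Let $t^{-s_1},\dots,t^{-s_a}$ be the elementary divisors of multiplication by $g^{-1}$ with respect to the lattice $B$. The length of $M$ is the sum of the positive $s_i$, and this sum bounds the pole order of every minor of the multiplication matrix. One coefficient of the characteristic polynomial, whose roots are the $1/g(\zeta)$, has a pole of order exactly $\mu^+$. So $\mu^+\le\length M$. If $m=0$, then $\lambda^+=\mu^+=0$. If $m\ge1$, then Lemma \ref{lem: poles} yields
   \begin{equation}\label{eq: plus}
      \lambda^+\ge m|Y|\ge n\binom{m+1}2\ge n\mu^+ ,
   \end{equation}
   with equality throughout only for $m=1$, $|Y|=n$ and $\mu^+=1$.

   \emph{The negative part.} The surface $\mathcal X=\{F=0\}\subset\P^2\times\Delta$ is reduced. Let $\pi:\mathcal Y\to\mathcal X$ be the minimal resolution of its normalization, and write $K_{\mathcal Y}=\pi^*K_{\mathcal X}-A$. The part of $A$ which is not exceptional is the conductor, and $K_{\mathcal Y}$ is nef on the exceptional curves. By the negativity lemma \cite[Lemma 3.39]{KM}, the divisor $A$ is effective.

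   The points $z$ lift to sections $L_z$ of $\mathcal Y\to\Delta$, which are not components of $A$. The divisor of $G$ on $\mathcal Y$ is
   $$\sum_zL_z+D^+-D^-,$$
   where $D^+$ and $D^-$ are effective, lie over $t=0$ and have no common component. If $H$ is the pullback of the general line $x_1=0$, then $H\cdot D^-=\mu^-$.

   Near the point of $L_z$ over $t=0$ there are coordinates $(t,u)$ in which $G=t^vu\cdot(\text{unit})$, with $v=(D^+-D^-)\cdot L_z$. Along $L_z$ the form $dG\wedge dt$ is, up to a unit, $J_z$ times a generator of $K_{\mathcal X}$. Hence $\ord J_z=v+A\cdot L_z\ge-D^-\cdot L_z$. Zariski's lemma gives $(D^-)^2\le0$, and so
   \begin{equation}\label{eq: minus}
      \lambda^-\le D^-\cdot\sum_zL_z=b\mu^--D^-\cdot D^++(D^-)^2\le b\mu^- .
   \end{equation}

   \emph{Conclusion.} Since $b<n$, the estimates \eqref{eq: plus} and \eqref{eq: minus} give the inequality. Equality forces $\lambda^-=\mu^-=0$ and $m\le1$. For $m=0$ we obtain (a). For $m=1$ the orders are as in (b). In this case $\sum s_i=\ord_\Sigma\rho=1$, while the positive $s_i$ add up to at most $1$. So all $s_i\ge0$, which means that $g\in B$. As $\deg_yG<a$ and $x_1$ is general, $G$ is holomorphic.
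\end{proof}

   In the last step we use the correspondence between logarithmic fields and curves with a point of almost maximal multiplicity, which goes back to Faenzi and Vall\`es \cite{FV}, see also \cite{CHMN}.

\begin{proof}[Proof of Theorem \ref{thm: main}, {\rm(i)}$\Rightarrow${\rm(ii)}]
   Multiply the inequality of Proposition \ref{prop: local} by $\deg\Sigma$ and sum over all $\Sigma$. Each $J_z$ has degree $n$, so we get $Nn\ge n\deg\rho$. By \eqref{eq: degree}, we have $\deg\rho=N$ and equality holds for every $\Sigma$. Thus the planes of type (b) form a family $\calh$ with exactly $N$ members.

   Fix $h\in\calh$ and use the coordinates above. At $t=0$ the forms $F$ and $G$ vanish at $n>b$ points of the line $y=0$, so both are divisible by $y$. Then $J_z$ vanishes at $t=0$ for every $z\in Z\cap h$. Hence $Y=Z\cap h$, and this set has $n$ points. Write
   $$F\equiv yA_1+tB_1,\qquad G\equiv yA_2+tB_2\pmod{(y,t)^2},$$
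   with binary forms $A_i,B_i$ in $x_0,x_1$. On $h$ we have $y=tx_2$. So the curves $x_2A_1+B_1$ and $x_2A_2+B_2$ in $h$, of degrees $a$ and $b$, pass through $Y$. Their Jacobian at $z\in Y$ is, up to a unit, the value of $J_z/t$ at $t=0$, which is not zero. This implies $A_1B_2-A_2B_1\ne0$. Indeed, otherwise $A_2(x_2A_1+B_1)=A_1(x_2A_2+B_2)$. Differentiating at $z$ would give $A_1(z)=A_2(z)=0$, and the Jacobian would vanish.

   Let $L\subset\beta_h$ be the pencil of lines through $Q$. It avoids the intersection points of the dual arrangement. The fibre of $T_{\beta_h}(-1)$ at a line $\ell\subset h$ is the space of linear forms on $\ell$, and tangency to $\alpha_z\cap\beta_h$ means vanishing at $z$. Hence
   $$\cale_Y|_L=\ker\Bigl(\calo_L(-1)\oplus\calo_L\to\bigoplus_{z\in Y}\C\Bigr),\qquad (A,B)\mapsto\bigl(z_2A(z)+B(z)\bigr)_{z}.$$
   The pairs $(A_i,B_i)$ give an injective map $\calo_L(-a)\oplus\calo_L(-b)\to\cale_Y|_L$. Both bundles have degree $-n-1$, so it is an isomorphism. By Lemma \ref{lem: splitting} and \eqref{eq: chern}, we have $w(Z\cap h)\ge N-1$, with equality only if $Z\cap h$ is $(a,b)$-free.

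   Finally, let $\ell$ be a secant with $\kappa_\ell\ge2$. Choose $z\in Z\cap\ell$ and $h\in\calh$ containing $\ell$. Up to a constant, $J_z$ is the product of the planes of $\calh$ through $z$. So $r_z$ has a pole of order $\kappa_\ell-1$ along $\ell$, and Lemma \ref{lem: poles}(a) gives $\kappa_\ell\le k_\ell$. Summing over the secants, we obtain
   $$N(N-1)\le\sum_{h\in\calh}w(Z\cap h)=\sum_\ell\kappa_\ell(k_\ell-1)\le\sum_\ell k_\ell(k_\ell-1)=N(N-1).$$
   Hence all $N$ sections are $(a,b)$-free.
\end{proof}

\section{More sets with the geproci property}\label{sec: more}
   Terao's conjecture predicts that the freeness of a complex line arrangement depends only on its intersection lattice. The analogous question for geproci sets is raised in the introduction to \cite{Book}. Theorem \ref{thm: main} reduces it to the conjecture.

\begin{corollary}[Sets with the same matroid]\label{cor: matroid}
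   Let $Z\subset\P^3_\C$ be a nondegenerate $(a,b)$-geproci set, and let $Z'\subset\P^3_\C$ have the same matroid.
   \begin{itemize}
      \item[\rm(a)] If $Z'$ is not $(a,b)$-geproci, then Terao's conjecture fails for $a+b-1$ lines. In particular, $Z'$ is $(a,b)$-geproci whenever $a+b\le17$.
      \item[\rm(b)] The $(a,b)$-geproci sets form a Zariski open subset of the realization space of the matroid.
   \end{itemize}
\end{corollary}
\begin{proof}
   The set $Z$ has $ab$ free plane sections. The corresponding sections of $Z'$ make $Z'$ balanced, and their dual arrangements have the same lattices as those of $Z$. If one of them is free, then its exponents are $(1,a-1,b-1)$ by \eqref{eq: chern}, and $Z'$ is geproci. Terao's conjecture holds for at most $16$ lines \cite{BK,AS}. Part (b) follows from Yuzvinsky's theorem \cite{Yuz} that freeness is an open condition among arrangements with a given lattice.
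\end{proof}

   Together with Lemma \ref{lem: pencil}, the main theorem gives a test which involves nothing but counting.

\begin{corollary}[A combinatorial test]\label{cor: test}
   Let $Z$ be $(a,b)$-balanced, in any characteristic. Suppose that for some $h\in\calh$ a point of $Z\cap h$ lies on exactly $a$ or exactly $b$ secants of $Z\cap h$. Then $Z$ is $(a,b)$-geproci.
\end{corollary}

   The test applies to the five reflection configurations in Table \ref{tab}. Each has $ab$ planes spanned by parabolic subsystems of the indicated type, see \cite[Appendix C]{OT}. We denote by $t_k$ the number of $k$-point lines in such a plane, and by $r$ the number of secants through any one of its points. For the Klein configuration the plane is drawn in \cite{PSS}. We recover the geproci property of all five sets without computing an equation, and we obtain it for every realization of their matroids over every field.

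\begin{table}[ht]
\centering
\begin{tabular}{lcclcc}
\toprule
   Configuration & $(a,b)$ & Plane section & Secants in the plane & $w$ & $r$\\
\midrule
   $D_4$ & $(3,4)$ & $A_3$ & $t_2=3,\ t_3=4$ & $11$ & $3$\\
   $F_4$ & $(4,6)$ & $B_3$ or $C_3$ & $t_2=6,\ t_3=4,\ t_4=3$ & $23$ & $4$\\
   Penrose & $(5,8)$ & $G_{25}$ & $t_2=12,\ t_4=9$ & $39$ & $5$\\
   $H_4$ & $(6,10)$ & $H_3$ & $t_2=15,\ t_3=10,\ t_5=6$ & $59$ & $6$\\
   Klein & $(6,10)$ & $G(4,2,3)$ & $t_2=12,\ t_3=16,\ t_6=3$ & $59$ & $6$\\
\bottomrule
\end{tabular}
\caption{Five configurations passing the test of Corollary \ref{cor: test}.}
\label{tab}
\end{table}

   Kettinger \cite{Ket} proved that $\P^3(\mathbb F_q)$ and the complements of maximal partial spreads are geproci. These are special cases of the following statement, in which no skew lines are needed.

\begin{theorem}[Two-intersection sets are geproci]\label{thm: tight}
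   Let $Z\subset\P^3(\mathbb F_q)$ be a set of $a(q+1)$ points, $a\ge2$, such that every $\mathbb F_q$-plane contains $a$ or $a+q$ of them. Then $Z$ is $(a,q+1)$-geproci over $\overline{\mathbb F}_q$.
\end{theorem}
\begin{proof}
   Put $b=q+1$, so that $n=a+q$, and let $\calh$ consist of the rational planes with $n$ points of $Z$. Counting incidences gives
   $$N(q^2+q+1)=a(q+1)(q^2+1)+q|\calh| ,$$
   so $|\calh|=N$. The same count for the $q+1$ planes through a rational line $\ell$ gives $N+qk_\ell=a(q+1)+q\kappa_\ell$, so $k_\ell=\kappa_\ell$. For $h\in\calh$ we get $w(Z\cap h)=\sum_{\ell\subset h}(\kappa_\ell-1)=N-1$. Thus $Z$ is balanced. Moreover, every rational line in $h$ meets $Z$, so the dual arrangement covers all rational points of $\beta_h$.

   The Frobenius field $\theta=\sum_ix_i^q\,\partial/\partial x_i$ on $\beta_h$ is tangent to all rational lines. So it is a section of $\cale_{Z\cap h}(q+1)$. As a vector field it vanishes only at rational points. Through such a point there passes a line of the arrangement, with affine equation $u=0$ say, and $\theta(u)/u=u^{q-1}-1$ is a unit there. Hence $\theta$ has no zero as a section of $\cale_{Z\cap h}(q+1)$. So $\cale_{Z\cap h}$ is an extension of $\calo(-a)$ by $\calo(-b)$, and such an extension splits on $\P^2$. Condition (iii) of Theorem \ref{thm: main} holds.
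\end{proof}

   These sets correspond to two-weight codes, and many are known, see \cite{CK}. For example, the Hermitian surface over $\mathbb F_{s^2}$ has $(s^3+1)(s^2+1)$ rational points and meets each rational plane in $s^3+1$ or $s^3+s^2+1$ of them. So these points form an $(s^2+1,s^3+1)$-geproci set.

\begin{remark}
   The implication (i)$\Rightarrow$(ii) fails in characteristic $p\ge3$. There are $(3,p)$-geproci sets with $p$ points on each of three concurrent non-coplanar lines \cite{Concurrent}, and no plane contains exactly $p+2$ of their points.
\end{remark}

   Recall that $Z$ has an \emph{unexpected cone} of degree $d$ if $\dim[I(Z)\cap I(P)^d]_d>\max\bigl\{0,\dim[I(Z)]_d-\binom{d+2}3\bigr\}$ for a general point $P$. Such a cone of degree $6$ was found for the Klein configuration in \cite{PSS}. It is asked in \cite{Book} whether every nondegenerate geproci set other than a grid has unexpected cones of both degrees $a$ and $b$. Such sets have $a,b\ge3$, so the answer is positive.

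\begin{corollary}[Unexpected cones]
   A nondegenerate $(a,b)$-geproci set in $\P^3_\C$ with $a\le b$ has an unexpected cone of degree $d$ if and only if $a\le d\le a+b-3$.
\end{corollary}
\begin{proof}
   The defining inequality says that $d\ge a$ and that, in degree $d$, the general projection has a smaller Hilbert function than $Z$. This is impossible for $d>e$.

   Suppose that the two Hilbert functions agree in a degree $d$ with $a\le d\le e$. Then every relation of degree $d$ at $P$ annihilates all forms of degree $d$. By \eqref{eq: CB} we get $\sum_zc_z(P)\,\xi(z)^{e-1}u(z)=0$ whenever $\xi(P)=0$ and $u$ is a linear form. Take the residue along a plane $h\in\calh$ at a general point $Q$, with $u=x_2$ in the coordinates of Section \ref{sec: necessity}. Then $(r_zz_2)$ is a relation of degree $e-1$ between the $e+2$ points $(z_0:z_1)$ of $\P^1$, where $z\in Z\cap h$. All such relations have the form $(r_z\,l(z_0,z_1))$ with $l$ linear. So the $n$ points of $Z\cap h$ lie on the line $x_2=l(x_0,x_1)$, a contradiction.
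\end{proof}

   A positive answer to our last question would make the characterization in Theorem \ref{thm: main} entirely combinatorial.
\begin{problem}\label{prob}
   Is every $(a,b)$-balanced set in $\P^3_\C$ geproci?
\end{problem}

\begin{thebibliography}{99}\small
\bibitem{Abe} T. Abe, Roots of characteristic polynomials and intersection points of line arrangements, J. Singul. 8 (2014).
\bibitem{AS} C. Anghel, R. Stan, Terao's freeness conjecture for arrangements of 15 and 16 lines, arXiv:2610.25868.
\bibitem{BK} M. Barakat, L. K\"uhne, Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture, Math. Comp. 92 (2023).
\bibitem{CK} R. Calderbank, W. M. Kantor, The geometry of two-weight codes, Bull. London Math. Soc. 18 (1986).
\bibitem{Book} L. Chiantini, {\L}. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg, J. Szpond, Configurations of points in projective space and their projections, arXiv:2209.04820.
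\bibitem{Skew} L. Chiantini, {\L}. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg, J. Szpond, Geproci sets and the combinatorics of skew lines in $\P^3$, arXiv:2308.00761.
\bibitem{Concurrent} L. Chiantini, {\L}. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg, J. Szpond, Interpolation on concurrent lines and the geproci property in positive characteristic, arXiv:2609.03024.
\bibitem{CM} L. Chiantini, J. Migliore, Sets of points which project to complete intersections, arXiv:1904.02047.
\bibitem{CHMN} D. Cook II, B. Harbourne, J. Migliore, U. Nagel, Line arrangements and configurations of points with an unexpected geometric property, Compos. Math. 154 (2018).
\bibitem{DGOS} Z. Dvir, A. Garg, R. Oliveira, J. Solymosi, Rank bounds for design matrices with block entries and geometric applications, Discrete Analysis (2018).
\bibitem{EGH} D. Eisenbud, M. Green, J. Harris, Cayley--Bacharach theorems and conjectures, Bull. Amer. Math. Soc. 33 (1996).
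\bibitem{FV} D. Faenzi, J. Vall\`es, Logarithmic bundles and line arrangements, an approach via the standard construction, J. London Math. Soc. 90 (2014).
\bibitem{Fal} G. Faltings, Ein Kriterium f\"ur vollst\"andige Durchschnitte, Invent. Math. 62 (1981).
\bibitem{Fav} G. Favacchio, When is the general projection of a finite set of points a complete intersection?, arXiv:2612.14960.
\bibitem{For} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, J. Comput. System Sci. 65 (2002).
\bibitem{GH} P. Griffiths, J. Harris, Principles of algebraic geometry, Wiley, 1978.
\bibitem{SGA2} A. Grothendieck, Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2), North-Holland, 1968.
\bibitem{KN} G. Kempf, L. Ness, The length of vectors in representation spaces, in: Lecture Notes in Math. 732, Springer, 1979.
\bibitem{Ket} J. Kettinger, The geproci property in positive characteristic, arXiv:2307.04857.
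\bibitem{KM} J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties, Cambridge University Press, 1998.
\bibitem{OT} P. Orlik, H. Terao, Arrangements of hyperplanes, Springer, 1992.
\bibitem{PSS} P. Pokora, T. Szemberg, J. Szpond, Unexpected properties of the Klein configuration of $60$ points in $\P^3$, arXiv preprint, October 2020.
\bibitem{WZ} P. Wi\'sniewska, M. Zi\c eba, Generic projections of the $H_4$ configuration of points, arXiv:2107.08107.
\bibitem{Yos} M. Yoshinaga, On the freeness of 3-arrangements, Bull. London Math. Soc. 37 (2005).
\bibitem{Yuz} S. Yuzvinsky, Free and locally free arrangements with a given intersection lattice, Proc. Amer. Math. Soc. 118 (1993).
\end{thebibliography}

\end{document}
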